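# Wire billiards: Hopf rigidity for centrally symmetric space curves, and counterexamples to Ivrii's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy, Mironov and Tabachnikov found totally integrable wire billiards among the orbits of one-parameter groups of rotations, and conjectured that there are no others. We prove their conjecture for all centrally symmetric wires in $\mathbb R^3$, and for all wires in $\mathbb R^3$ close to a planar oval. We show that it fails in Hilbert space. They also asked whether Ivrii's conjecture holds for nice wires, beginning with period three. We show that it fails for every period $q\ge3$, and for period four already in $\mathbb R^4$.

## 1. Introduction

A *wire* is a $C^\infty$ embedding $\gamma:\mathbb T=\mathbb R/2\pi\mathbb Z\to\mathbb R^n$. We represent oriented chords by pairs $x<y<x+2\pi$ and put $L(x,y)=|\gamma(y)-\gamma(x)|$. The chord $(x,y)$ reflects to $(y,z)$ if
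$$L_2(x,y)+L_1(y,z)=0,$$
where subscripts denote partial derivatives.

The wire is *nice* if its curvature does not vanish and $L_{12}>0$. Section 2 checks that this agrees with the definition in [BMT]. Let $\alpha$ be the angle between the chord and $\gamma'(x)$, and put $p=-L_1=|\gamma'(x)|\cos\alpha$. For a nice wire, reflection is a single-valued twist map $T$ of the open $(x,p)$-cylinder. It preserves the area $dx\,dp=L_{12}\,dx\,dy$.

A nice wire is *totally integrable* if this cylinder is a disjoint union of non-contractible invariant circles, called *leaves*. By Birkhoff's theorem, the leaves are Lipschitz graphs. We call a wire *homogeneous* if it is an orbit of a one-parameter group of isometries. In $\mathbb R^3$, the homogeneous wires are the round circles.

### Previous results

Bialy, Mironov and Tabachnikov [BMT] extended the theorems of Lazutkin and Mather on invariant circles to wires. They also proved that nice homogeneous wires, such as $(e^{ix},\varepsilon e^{imx})\subset\mathbb R^4$, are totally integrable. They conjectured the converse [BMT, §8.3].

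In the plane the converse is Bialy's theorem [B]. Dragović and Mironov [DM] studied wires with a first integral of degree one, which in $\mathbb R^3$ leads to helices. They asked for a closed non-planar integrable wire in $\mathbb R^3$, and the survey [BM] repeats the question. I know of no earlier theorem deriving rigidity from total integrability in dimension $n\ge3$.

Ivrii's conjecture says that periodic billiard orbits have measure zero. For planar billiards it is known for period three [R] and period four [GK]. For projective billiards, which have a different reflection law, it fails for all periods $q\ge3$; see [G] and the work of Fierobe cited there. For wires, [BMT, Example 2.8] gives a counterexample that is not nice and whose reflection is infinitely-valued. For nice wires, [BMT, §8.2] observes that the conjecture holds for period two and asks about period three.

### New results

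**Theorem A.** *Let $\gamma$ be a totally integrable nice wire in $\mathbb R^3$.*

1. *If $\gamma$ is centrally symmetric, then it is a round circle.*
2. *Every planar convex curve of positive curvature has a $C^6$-neighbourhood, among curves in $\mathbb R^3$, such that if $\gamma$ lies in it, then $\gamma$ is a round circle.*

Part 1 has no smallness assumption, and part 2 has no symmetry assumption. Both statements are false in $\mathbb R^4$, by the examples above with $m$ odd.

**Theorem B.**

1. *In the Hilbert space $\ell^2$ there are totally integrable nice wires that are not homogeneous.*
2. *For every $\delta>0$ there is a non-homogeneous nice wire in $\mathbb R^n$, with $n=O(1/\delta)$, for which the region $\delta\le\alpha\le\pi-\delta$ is covered by disjoint non-contractible invariant circles.*

*In both cases the wire can be taken arbitrarily $C^\infty$-close to a circle.*

Thus any proof of the full conjecture must use both the finiteness of the dimension and the orbits arbitrarily near the boundary of the cylinder.

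**Theorem C.** *For every $q\ge3$ there is a nice wire in $\mathbb R^n$, arbitrarily $C^1$-close to a circle, whose billiard map has a non-empty open set of points of minimal period $q$. One can take $n=4$ for $q=4$, $n=5$ for all even $q$, $n=14$ for $q=3$, and $n=22$ for all $q$.*

Theorem C cannot be improved from $C^\infty$ to analytic wires. For an analytic nice wire, $T^q$ is analytic and is not the identity near the boundary, so its fixed points have measure zero.

The rigidity conjecture remains open for general wires in $\mathbb R^3$ and in finite dimensions $n\ge4$. Theorem C says nothing about dimensions two and three.

## 2. Preliminaries

The definition of niceness in [BMT] requires non-zero curvature, no three collinear points, no chord tangent to the curve at an endpoint, and non-orthogonality of the two planes spanned by a chord and the tangents at its ends. These conditions imply $L_{12}>0$ [BMT, Theorem 1]. Conversely, if $L_{12}>0$, then $\alpha$ increases strictly from $0$ to $\pi$ with $y$. This excludes tangent chords and collinear triples, and [BMT, Lemma 2.3] gives the non-orthogonality.

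Put $\Delta=\gamma(y)-\gamma(x)$ and $u=y-x$. By Taylor's formula,
$$\Delta=u\gamma'(x)+\tfrac{u^2}2K^-=u\gamma'(y)-\tfrac{u^2}2K^+,$$
where $K^\pm$ are weighted averages of $\gamma''$ over $[x,y]$. Differentiating $L$ gives
$$L^3L_{12}=(\gamma'(x)\wedge\Delta)\cdot(\Delta\wedge\gamma'(y))=\tfrac{u^4}{4}\,(\gamma'(x)\wedge K^-)\cdot(\gamma'(y)\wedge K^+).\tag{1}$$
The last expression controls $L_{12}$ for short chords. It follows that niceness is a $C^2$-open condition, in Hilbert space as well as in $\mathbb R^n$.

The next two lemmas are standard in Aubry–Mather theory.

**Lemma 1.** *Let $p=P(x)$ be an invariant Lipschitz graph of a nice wire, and let $S'=P$. There is a constant $h$ such that*
$$L(x,y)\le S(y)-S(x)+h\qquad(x\le y\le x+2\pi),\tag{2}$$
*with equality exactly for the chords belonging to the graph.*

*Proof.* The chords of the graph are $(x,g(x))$, where $g$ is increasing and bi-Lipschitz. They satisfy $L_1(x,g(x))=-P(x)$ and $L_2(x,g(x))=P(g(x))$. So the gradient of $\Phi=L(x,y)+S(x)-S(y)$ vanishes along $y=g(x)$, and $\Phi$ equals a constant $h$ there. Moreover,
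$$\Phi_2(x,y)=L_2(x,y)-L_2(g^{-1}(y),y)$$
has the sign of $g(x)-y$, since $L_{12}>0$. ∎

A *$(j,q)$-polygon*, for $1\le j\le q-1$, is a sequence with $0\le x_{k+1}-x_k\le2\pi$ and $x_{k+q}=x_k+2\pi j$. Its length is $\sum_{k=0}^{q-1}L(x_k,x_{k+1})$.

**Lemma 2.** *Let $\gamma$ be totally integrable. For every $x$ there is an orbit which is a $(j,q)$-polygon with $x_0=x$. All these orbits have maximal length among $(j,q)$-polygons, and they lie on a single leaf.*

*Proof.* As the initial angle at $x_0=x$ goes from $0$ to $\pi$, the displacement $x_q-x_0$ goes from $0$ to $2\pi q$. So it takes the value $2\pi j$. The corresponding orbit lies on a leaf, which is a graph, and hence the orbit is periodic.

Sum (2), for this leaf, over any $(j,q)$-polygon. Its length is at most $j\int_0^{2\pi}P+qh$, with equality exactly when all its chords belong to the leaf. The claims follow. ∎

## 3. Centrally symmetric wires: proof of Theorem A(1)

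We evaluate
$$I=\iint_{\mathbb T^2}L\,L_{12}\,dx\,dy$$
in two ways. The idea of comparing this integral with the actions of the leaves comes from Siburg's treatment of planar billiards [S].

Put the centre of symmetry at the origin, and parametrize $\gamma$ with constant speed $v$. The symmetry induces an involution of the circle with at most one fixed point, hence with none. Therefore $\gamma(x+\pi)=-\gamma(x)$. Scale so that $\max|\gamma|=1$. The diameter of $\gamma$ is then $2$.

**Step 1: the wire is spherical.** By Lemma 2 with $(j,q)=(1,2)$, every point of $\gamma$ is an endpoint of a chord of length $2$. Hence $|\gamma|\equiv1$, and the diameters $(x,x+\pi)$ form a leaf, namely $p=0$. The curve joins antipodal points of the unit sphere, so $v\ge1$, with equality only for a great circle.

**Step 2: $I=2\pi^2$.** We use Pohl's formula ([P]; see also [BMT, Remark 2.6]). For a smooth closed embedded curve in $\mathbb R^3$, it states that $I$ is a universal constant times $\int\lambda^2$. Here $\lambda$ is the linking number of a line with the curve, and the integral is taken with respect to the invariant measure on lines.

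Describe a line meeting the unit sphere by its two intersection points $X,Y$. The invariant measure is proportional to
$$\frac{\cos\theta_X\cos\theta_Y}{|X-Y|^2}\,dX\,dY=\tfrac14\,dX\,dY,$$
where $\theta_X,\theta_Y$ are the acute angles between the line and the normals.

The curve cuts the sphere into two discs $D_\pm$. Counting intersections with $D_+$ shows that $\lambda^2=1$ if $X$ and $Y$ lie in different discs, and $\lambda=0$ otherwise. So $I$ is a universal multiple of $\operatorname{area}(D_+)\operatorname{area}(D_-)$.

The antipodal map has no fixed point, so by Brouwer's theorem it exchanges the two discs. Both therefore have area $2\pi$, and $I$ has the same value as for a great circle:
$$I=2\pi\int_0^{2\pi}\sin^2(u/2)\,du=2\pi^2.$$

**Step 3: $I$ in terms of the leaves.** Label each leaf $p=P_c(x)$ by its mean value $c$. The leaves are totally ordered, and for each $x$ their heights over $x$ fill $(-v,v)$. Thus the height over $x$ is an increasing homeomorphic function of the height over $0$. By dominated convergence, $c$ takes each value in $(-v,v)$ exactly once. The area between the leaves $c<c'$ is $2\pi(c'-c)$.

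Let $h(c)$ be the constant in Lemma 1, and let $\rho(c)=\lim(x_k-x_0)/k$ be the mean step of the orbits on the leaf. Summing (2) along any sequence of consecutive chords with mean step $u$ gives
$$\text{mean chord length}\le h(c)+cu,\tag{3}$$
with equality for orbits on the leaf $c$. In particular,
$$h(c)+c\rho(c)\le h(c')+c'\rho(c)\quad\text{for all }c,c'.$$
So $h$ is convex, and $h'=-\rho$ almost everywhere.

Taking $y=x$ in Lemma 1 gives $h(c)>0$. Chords are shorter than arcs, so $h(c)+c\rho(c)\le v\rho(c)$. Hence $h(c)\to0$ as $c\to v$.

Reversal of chords exchanges the invariant halves $p>0$ and $p<0$, so they contribute equally to $I$. Since $T$ preserves area, we may replace $L$ by its time average. Integration by parts then gives
$$I=4\pi\int_0^v(h+c\rho)\,dc=4\pi\int_0^v(h-ch')\,dc=8\pi\int_0^vh\,dc.$$
By Step 2,
$$\int_0^vh(c)\,dc=\frac\pi4.\tag{4}$$

**Step 4: equilateral polygons.** Both $L_1$ and $L_2$ vanish on diameters. Since $L_{12}>0$, we have $L_1<0<L_2$ for $x<y<x+\pi$. So for $0<\theta<\pi/2$ the conditions
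$$L(x,g_\theta(x))=2\sin\theta,\qquad x<g_\theta(x)<x+\pi,$$
define an increasing diffeomorphism $g_\theta$ of $\mathbb R$ commuting with translation by $\pi$. Let $u(\theta)$ be its mean step, which is a monotone function of $\theta$.

By Thales' theorem, $L(x,y)^2+L(y,x+\pi)^2=4$. Hence $g_{\pi/2-\theta}=g_\theta^{-1}+\pi$, and
$$u(\theta)+u(\pi/2-\theta)=\pi.\tag{5}$$

Apply (3) to an orbit of $g_\theta$, with $c=\cos\theta$. This gives $h(\cos\theta)\ge2\sin\theta-u(\theta)\cos\theta$. The weight $\sin\theta\cos\theta$ is invariant under $\theta\mapsto\pi/2-\theta$, so (5) yields
$$\int_0^1h(c)\,dc\ge\int_0^{\pi/2}\bigl(2\sin^2\theta-u(\theta)\sin\theta\cos\theta\bigr)\,d\theta=\frac\pi2-\frac\pi4=\frac\pi4.$$
Since $h>0$, comparison with (4) forces $v=1$. So $\gamma$ is a great circle. ∎

## 4. Nearly planar wires: proof of Theorem A(2)

**Reduction to the circle.** Suppose that a planar oval $\gamma_0$ is a $C^2$-limit of totally integrable wires. By (2), the orbit segments of these wires maximize length among configurations with the same endpoints. Every orbit segment of $\gamma_0$ is a limit of such segments. So its length Hessian, with endpoints fixed, is negative semidefinite.

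The Hessian is in fact definite. A null vector, extended by zeros, would be a null vector for a longer segment. It would then solve the three-term Jacobi recurrence with two consecutive zeros, and so vanish.

Thus $\gamma_0$ has no conjugate points. Bialy's theorem [B] states that a convex planar billiard without conjugate points is circular. It therefore suffices to treat wires near the unit circle.

**Normalization.** Write
$$\gamma(x)=\bigl((1+r(x))e^{ix},\,z(x)\bigr)\in\mathbb C\times\mathbb R,$$
with $r,z$ small in $C^6$. Let $r_\nu,z_\nu$ be their Fourier coefficients. To first order, dilations, translations and tilts of the circle change $r$ and $z$ by arbitrary elements of $\operatorname{span}(1,\cos x,\sin x)$. By the implicit function theorem, after a similarity close to the identity we have $r_\nu=z_\nu=0$ for $|\nu|\le1$.

Put
$$\eta=\|r\|_{C^1}+\|z\|_{C^1}^2.$$
We shall prove that $\eta\le C\eta^{18/17}$, which forces $\eta=0$ in a small enough neighbourhood. All constants in this section are absolute. The final splitting into low and high frequencies follows the strategy of Avila, De Simoi and Kaloshin [ADK].

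Let $\ell(u)=2\sin(u/2)$. Write $\ell=\ell(y-x)$ and $\Delta z=z(y)-z(x)$, and define $\Delta r$ likewise. Then $L=\ell\sqrt{1+\Psi}$, where
$$\Psi=r(x)+r(y)+r(x)r(y)+\frac{(\Delta r)^2+(\Delta z)^2}{\ell^2}.$$
Since $|\Delta z|\le C\ell\|z\|_{C^1}$, and similarly for $r$, we have $|\Psi|+\ell|\nabla\Psi|\le C\eta$. Thus $L=\ell+f$, with
$$|\nabla f|\le C\eta,\qquad f=\tilde f+O(\eta^2),\qquad \tilde f=\frac\ell2\bigl(r(x)+r(y)\bigr)+\frac{(\Delta z)^2}{2\ell}.$$

**Comparison with regular polygons.** Fix $1\le j\le q-1$ and put $u=2\pi j/q$. Let $(x_k)$ be the orbit from Lemma 2 with $x_0=x$, and let $u_k=x_{k+1}-x_k$. The reflection law gives $|\ell'(u_k)-\ell'(u_{k-1})|\le C\eta$. Since $u$ is the mean of the $u_k$ and $\ell'$ is monotone,
$$|\ell'(u_k)-\ell'(u)|\le Cq\eta.$$
For $a,b\in[0,\pi]$ one has $|\cos a-\cos b|\ge\pi^{-1}|a-b|\sin b$. Hence, for $0\le k\le q$,
$$|u_k-u|\le\frac{Cq\eta}{\ell(u)},\qquad|x_k-x-ku|\le\frac{Cq^2\eta}{\ell(u)}.$$

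Because $\sum(u_k-u)=0$, we obtain
$$\Bigl|\sum\ell(u_k)-q\ell(u)\Bigr|\le\sum|u_k-u|\,|\ell'(u_k)-\ell'(u)|\le\frac{Cq^3\eta^2}{\ell(u)}.$$
Replacing $x_k$ by $x+ku$, and $f$ by $\tilde f$, in $\sum f(x_k,x_{k+1})$ causes an error of the same order. The length of the orbit does not depend on $x$, so
$$\operatorname*{osc}_x\ \frac{\ell(u)}q\sum_{k=0}^{q-1}\tilde f\bigl(x+ku,\,x+(k+1)u\bigr)\le Cq^2\eta^2.$$

Average this function over the translations $x\mapsto x+2\pi k/q$. By the discrete Parseval identity, the result is
$$B_j(x)=2\Bigl(1-\cos\frac{2\pi j}q\Bigr)R(x)+\sum_{s\bmod q}\Bigl(1-\cos\frac{2\pi sj}q\Bigr)|Z_s(x)|^2,$$
where
$$R(x)=\sum_{q\mid\nu}r_\nu e^{i\nu x},\qquad Z_s(x)=\sum_{\nu\equiv s\ (\mathrm{mod}\ q)}z_\nu e^{i\nu x}.$$
Including the trivial case $B_0=0$, we have
$$\operatorname{osc}B_j\le Cq^2\eta^2\qquad(0\le j\le q-1).\tag{6}$$

**The vertical component.** Take $q=2m$ with $m\ge2$. Orthogonality of characters gives
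$$\frac1q\sum_{j=0}^{q-1}(-1)^jB_j=-|Z_m|^2.$$
The function $Z_m(x)=\frac1q\sum_{k=0}^{q-1}(-1)^kz(x+\pi k/m)$ is real-valued and satisfies $Z_m(x+\pi/m)=-Z_m(x)$. So it has a zero. This is the step that uses dimension three. By (6), $\sup|Z_m|^2\le Cm^2\eta^2$, and therefore
$$|z_m|\le Cm\eta\qquad(m\ge2).\tag{7}$$

**The radial component.** Take $j=\lfloor q/2\rfloor$ and consider the $q$-th Fourier coefficient of $B_j$. By (6),
$$|r_q|\le C\bigl(q^2\eta^2+\|z\|_{L^2}^2\bigr)\qquad(q\ge2).\tag{8}$$

**Conclusion.** Suppose $\eta>0$. We use (7) and (8) for frequencies at most $M$, and the bound $\sum\nu^{12}(|r_\nu|^2+|z_\nu|^2)\le1$ for the rest. First,
$$\|z\|_{C^1}\le C(M^3\eta+M^{-9/2}),\qquad\|z\|_{L^2}^2\le C(M^3\eta^2+M^{-12}).$$
With $M=\eta^{-2/15}$, this gives $\|z\|_{C^1}^2\le C\eta^{6/5}$ and $\|z\|_{L^2}^2\le C\eta^{8/5}$. Next, with $M=\eta^{-4/17}$,
$$\|r\|_{C^1}\le C(M^4\eta^2+M^2\eta^{8/5}+M^{-9/2})\le C\eta^{18/17}.$$
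Hence $\eta\le C\eta^{18/17}$, as required. ∎

## 5. Proof of Theorem B

**Part 2.** Choose smooth functions $\chi_1,\dots,\chi_N$ on $\mathbb T$, with $N=O(1/\delta)$ and $\sum\chi_k^2=1$, each supported in an arc of length less than $\delta$. For small $\varepsilon>0$, the wire
$$\gamma(x)=(e^{ix},\varepsilon\chi_1(x),\dots,\varepsilon\chi_N(x))$$
is nice. It is not an analytic curve, so it is not homogeneous.

For $u=y-x\in[\delta,2\pi-\delta]$ we have $L^2=2-2\cos u+2\varepsilon^2$. So every circle $y-x=u$ in this range is invariant. As $\varepsilon\to0$, the angle $\alpha$ tends uniformly to $u/2$. Hence these circles cover the required region.

**Part 1.** We first construct an integrable generating function, and then realize it as a chord length.

Let $\ell_a(u)=\sqrt{2-2\cos u+2a}$. For small $a\ge0$ we have $\ell_a''<0$ on $[1,2]$. Fix a non-zero smooth function $\varphi$ supported in $(1,2)$. For small $t$, define $w=w(x,y)$ on the band $1\le y-x\le2$ by
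$$w=y-x+t\,\frac{\varphi'(w)}{\ell_a''(w)}(\sin y-\sin x),$$
and put
$$F(x,y)=\ell_a(w)+\ell_a'(w)(y-x-w)+t\varphi(w)(\sin y-\sin x).$$
The equation for $w$ says that the last expression is stationary in $w$. Therefore
$$-F_1=\ell_a'(w)+t\varphi(w)\cos x,\qquad F_2=\ell_a'(w)+t\varphi(w)\cos y.$$
So consecutive chords with the same value of $w$ satisfy the reflection law for $F$. The level sets of $w$ thus foliate the band by invariant graphs. When $y-x\notin\operatorname{supp}\varphi$, we have $w=y-x$ and $F=\ell_a(y-x)$.

Let $H=\frac12(\ell_a(y-x)^2-F^2)$ on the band. Extend $H$ symmetrically to the reversed band, and by zero to the rest of $\mathbb T^2$. It is smooth in $(x,y,a,t)$ and vanishes for $t=0$. Write $H=\sum h_{kl}e^{i(kx-ly)}$. Then there is a positive, even, rapidly decreasing sequence $b_k$, independent of small $a$ and $t$, such that
$$\sum_l|h_{kl}|\le|t|\,b_k.$$

Let $\kappa_0$ be the convolution square of an even non-negative bump function supported in $(-\frac12,\frac12)$. Its Fourier coefficients are non-negative, and its mean is positive. Put
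$$\kappa(u)=\text{const}\cdot\kappa_0(u)\sum_kb_ke^{iku},\qquad\kappa(0)=1.$$
Then $\kappa$ is smooth, even and supported in $(-1,1)$. Its Fourier coefficients satisfy $\hat\kappa_k\ge\mu b_k$ for some $\mu>0$.

Take $t=\mu a$ with $a>0$ small. The real symmetric kernel $K(x,y)=a\kappa(y-x)+H(x,y)$ is positive semidefinite, by diagonal dominance of its Fourier matrix. Hence $K(x,y)=Z(x)\cdot Z(y)$ for a smooth curve $Z$ in $\ell^2$. For each $j$,
$$|Z^{(j)}(x)|^2=(\partial_x^j\partial_y^jK)(x,x)=O(a).$$
So $\gamma=(e^{ix},Z(x))$ is $C^\infty$-close to a circle, and is nice.

The chord length of $\gamma$ equals $F$ on the band. Outside the band and its reverse, it depends only on $y-x$. Thus $\gamma$ is totally integrable and has constant speed. If it were homogeneous, $L$ would depend only on $y-x$ everywhere. This is false, since
$$F=\ell_a(y-x)+t\varphi(y-x)(\sin y-\sin x)+O(t^2)$$
uniformly in $a$. ∎

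## 6. Open sets of periodic orbits: proof of Theorem C

We construct short arcs between which the billiard dynamics is exactly linear. We then insert them into a nice wire using the following lemma.

**Lemma 3.** *Let $\gamma$ be a nice wire in $\mathbb R^n$, $n\ge3$. Let $\sigma$ be a smooth arc of non-zero curvature with the same point and oriented tangent as $\gamma$ at parameter $0$. Then there is a nice wire, arbitrarily $C^1$-close to $\gamma$, which coincides with $\sigma$ near $0$ and with $\gamma$ outside an arbitrarily small neighbourhood of $0$.*

*Proof.* Use arc length on both curves. Put $e=\gamma'(0)$, $K_0=\gamma''(0)$ and $K_1=\sigma''(0)$.

Suppose first that $K_0\cdot K_1>0$. For $K,K'$ in the segment $J=[K_0,K_1]$, the quantity $(e\wedge K)\cdot(e\wedge K')=K\cdot K'$ has a positive lower bound. By (1), there is therefore $\delta>0$ with the following property. Any arc whose velocity stays within $\delta$ of $e$, and whose acceleration stays within $\delta$ of $J$, is embedded, has non-zero curvature, and satisfies $L_{12}>0$.

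Choose $a>0$ so small that on $[-2a,2a]$ the first two derivatives of $\gamma$ and $\sigma$ are within $\delta/2$ of their values at $0$. Let $b:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $b_\varepsilon(t)=b(\varepsilon\log|t|)$. This function equals $1$ near $0$, is supported in $|t|\le e^{-1/\varepsilon}$, and satisfies $|tb_\varepsilon'|+|t^2b_\varepsilon''|=O(\varepsilon)$.

Set $\gamma_\varepsilon=\gamma+b_\varepsilon(\sigma-\gamma)$. The difference $\sigma-\gamma$ vanishes to second order at $0$. Hence $\gamma_\varepsilon\to\gamma$ in $C^1$, and
$$\gamma_\varepsilon''=(1-b_\varepsilon)\gamma''+b_\varepsilon\sigma''+O(\varepsilon).$$
So for small $\varepsilon$ the property above applies to $\gamma_\varepsilon$ on $[-2a,2a]$.

Any other pair of points is either unchanged or has parameters at distance at least $a$. For the latter pairs, $L$ and $L_{12}$ converge uniformly to those of $\gamma$, because by (1) they involve only first derivatives. Thus $\gamma_\varepsilon$ is nice.

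In general, since $\dim e^\perp\ge2$, we can join $K_0$ to $K_1$ by a finite chain of vectors in $e^\perp$ with positive consecutive inner products. Apply the first case successively to circular arcs with these curvature vectors, and finally to $\sigma$. ∎

Put $\theta=2\pi/q$. Every non-zero solution of
$$x_{k-1}+x_{k+1}=2\cos\theta\;x_k\tag{9}$$
has minimal period $q$, and small initial data give small solutions. In both constructions below, (9) is the reflection law in the local parameters of the arcs. On a nice wire the reflected chord is unique. So small solutions of (9) are billiard orbits, and they fill an open set in the cylinder.

### Even periods

Let $\lambda=\frac12\cos\theta$ and $\mu=\sqrt{1+2\lambda^2}$. For $x,y$ near $0$, define two arcs in $\mathbb R^5$:
$$\sigma_1(x)=\tfrac1{\sqrt2}\bigl(x-2\lambda x^3,\ x,\ \mu x^2,\ w(x),\ 0\bigr),$$
$$\sigma_2(y)=\tfrac1{\sqrt2}\bigl(-y,\ -y+2\lambda y^3,\ -\mu y^2,\ 0,\ w(y)\bigr).$$
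Here $w$ is the smooth even function with $w(0)=1$ determined by
$$|\sigma_1(t)|^2=|\sigma_2(t)|^2=\tfrac12-2\lambda t^2+\lambda^2t^4.$$
We have
$$-2\sigma_1(x)\cdot\sigma_2(y)=2xy-2\lambda xy(x^2+y^2)+(1+2\lambda^2)x^2y^2.$$
Adding the two squared norms produces a perfect square, and we get
$$|\sigma_1(x)-\sigma_2(y)|=1+xy-\lambda(x^2+y^2).$$
For a trajectory alternating between the two arcs, the reflection law is therefore (9). Since $q$ is even, the trajectory closes after $q$ steps.

Both arcs have non-zero curvature at $0$. Their tangents there are opposite, and perpendicular to the segment joining $\sigma_1(0)$ to $\sigma_2(0)$. So both arcs are tangent, with the correct orientations, to a circle having this segment as a diameter. Two applications of Lemma 3 give the required wire.

If $q=4$, then $\lambda=0$, and the first two coordinates of each arc agree. The whole construction then takes place in $\mathbb R^4$.

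### Arbitrary periods

Let $p_k\in\mathbb R^2$, $k\in\mathbb Z/q$, be the vertices of a regular $q$-gon with unit sides. Let $\tau_k$ be the positively oriented unit tangents to its circumscribed circle, and put $c=\cos(\pi/q)$. Then
$$W(x,y):=|p_{k+1}+y\tau_{k+1}-p_k-x\tau_k|^2=1+2c(y-x)+x^2+y^2+2(1-2c^2)xy.$$

Fix a small $b>0$ and let $d=\sqrt{1+4b^2}$. Define $m$ by $dm-c^2/d^2=1-2c^2$. As $b\to0$, we have $m\to1-c^2>0$. Our target chord length is
$$G(x,y)=d+\frac cd(y-x)+m(xy-x^2\cos\theta).$$
Its reflection law is (9).

The polynomial $G^2-W-4b^2$ is quadratic in $y$. By the choice of $d$ and $m$, it has no constant, linear or $xy$ term. Hence
$$G^2-W-4b^2=A(x)y+B(x)y^2+C(x)+Dy^2,\tag{10}$$
where $D$ is a constant and $A=O(x^2)$, $B=O(x)$, $C=O(x^2)$ are polynomials. All coefficients stay bounded as $b\to0$.

Define two curves in $\mathbb R^4$:
$$U(t)=\Bigl(-\frac{A(t)}{2b},\ bB(t),\ \varphi(t),\ b\Bigr),\qquad V(t)=\Bigl(bt,\ -\frac{t^2}{2b},\ b,\ \psi(t)\Bigr).$$
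With $N=|U|^2+|V|^2$, determine $\varphi$ and $\psi$ from
$$N(t)-2b^2-2b\varphi(t)=C(t),\qquad N(t)-2b^2-2b\psi(t)=Dt^2.\tag{11}$$
Since $N=2b^2+\varphi^2+\psi^2+O(t^2)$, the implicit function theorem gives smooth solutions near $0$, with $\varphi,\psi=O(t^2)$.

Choose a cyclic sequence of vectors $e_k\in\mathbb R^s$, $k\in\mathbb Z/q$, in which any three consecutive vectors are orthonormal. For $q\le5$, take an orthonormal basis with $s=q$. For $q\ge6$, take $s=4$, write $q$ as a sum of threes and fours, and concatenate blocks consisting of the first three or all four basis vectors. Define
$$\sigma_k(t)=\bigl(p_k+t\tau_k,\ \ U(t)\otimes e_k+V(t)\otimes e_{k-1}\bigr)\in\mathbb R^{2+4s}.$$
The dimension is $14$ for $q=3$, and at most $22$ in all cases. By (10) and (11),
$$|\sigma_{k+1}(y)-\sigma_k(x)|^2=W(x,y)+N(x)+N(y)-2U(x)\cdot V(y)=G(x,y)^2.$$

Each arc has non-zero curvature at $0$. Indeed, $\sigma_k''(0)$ is non-zero and has zero $\mathbb R^2$-component, whereas the $\mathbb R^2$-component of $\sigma_k'(0)$ is $\tau_k$.

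Finally, $\sigma_k(0)=p_k+O(b)$ and $\sigma_k'(0)=\tau_k+O(b)$. So some perturbation of the circumscribed circle, of size $O(b)$ in $C^2$, is tangent to all the arcs at the points $\sigma_k(0)$. For small $b$ this curve is nice.

Applying Lemma 3 at these $q$ points gives a nice wire containing a piece of every $\sigma_k$. The trajectories visiting these pieces cyclically obey (9), and so have minimal period $q$. ∎
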